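\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Fields of definition of hypergeometric motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
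\maketitle

\begin{abstract}
We construct hypergeometric motives of arbitrary rank over their field of moduli. They are Chow motives with coefficients in the trace field of the monodromy, cut out of a smooth projective family. We compute Frobenius traces at good primes and inertia at tame primes, which proves a conjecture of Golfieri Madriaga, Pacetti and Rodriguez Villegas. The construction rests on a pencil on a Fermat hypersurface whose coordinates are permuted by a cyclotomic Galois group.
\end{abstract}

\section{Introduction}

This paper is concerned with the fields over which hypergeometric motives are defined. Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ and $\beta=(\beta_1,\ldots,\beta_n)$ be multisets in $\Q/\Z$ with no common element. The hypergeometric equation with these parameters is rigid. Katz showed that it comes from geometry, and that it has $\ell$-adic counterparts whose Frobenius traces are given by Gauss sums (\cite{Ka90,Ka96}). The resulting motives are a major source of explicit $L$-functions (\cite{RRV}).

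Let $N$ be the least common denominator of the parameters. The usual constructions take an eigenspace for the group $\mu_N$. They therefore need the field $\Q(\mu_N)$ twice, as a base field and as a field of coefficients. The monodromy suggests a smaller field, namely
\[
K:=\Q(\mu_N)^\Delta,\qquad \Delta:=\{h\in(\Z/N\Z)^\times : h\alpha=\alpha,\ h\beta=\beta\}.
\]
Following computations of Roberts and Rodriguez Villegas, it is conjectured by Golfieri Madriaga, Pacetti and Rodriguez Villegas that the motive has a model over $K(z)$, that its generic specialization has coefficient field $K$, and that its reduction away from $N$ is described by finite hypergeometric sums and by the local monodromy (\cite[properties (i)--(v) of the introduction, and \S4]{GPR}). They prove most of this for $n=2$, the descent to $K$ under additional hypotheses. They list the case of arbitrary rank, and the reduction at primes of $K$, as open problems.

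In higher rank there are partial results. For $K=\Q$, the sums occur in point counts of toric hypersurfaces (\cite{BCM}). Over $\Q(\mu_N)$ one has the work of Katz and the partial compactifications of Kelly--Voight (\cite{KV}). Beukers (\cite{Be}) extended the sums to further primes by means of Gauss sums on \'etale algebras, in the spirit of Weil's Jacobi sum characters of abelian fields (\cite{We}). Barco, Hien, Hohl and Sevenheck (\cite{BHHS}) descended the coefficients of the Betti structure by letting the Galois group permute the coordinates of a torus. We use both of these last two devices.

Here we prove the conjecture in full. The result goes beyond the earlier ones in three respects:
\begin{enumerate}
\item There is no restriction on the rank or on the field $K$.
\item We obtain a Chow motive, given by an explicit projector on a smooth projective family with good reduction away from $N$.
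\item The trace formula holds at all good primes of $K$, whether or not they split in $\Q(\mu_N)$.
\end{enumerate}

Section \ref{sec:descent} shows how a single projector can descend the base field and the coefficients at once. In Section \ref{sec:hyp} we construct a family to which this applies, and prove the main result, Theorem \ref{theo:main}. The following version of it contains the conjecture. We write $\V(\alpha;\beta)$ for the hypergeometric local system, $M_s$ for its local monodromy at $s\in\{0,1,\infty\}$, and
\[
t_0=z,\qquad t_1=z-1,\qquad t_\infty=1/z .
\]

\begin{theorem}\label{theo:intro}
There is a Chow motive $\cH(\alpha;\beta)$ over $K(z)$ with coefficients in $K$, pure of rank $n$, whose Betti realization is a $K$-form of $\V(\alpha;\beta)$. In neither of its two roles can $K$ be replaced by a smaller field. The motive has a specialization $\cH_\xi$ at every $\xi\neq0,1$. Let $L\supset K$ be a number field, $\xi\in L\setminus\{0,1\}$, and $\fq\nmid N$ a prime of $L$ with residue field $k$.
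\begin{enumerate}
\item If $\xi$ and $\xi-1$ are units at $\fq$, then $\cH_\xi$ has good reduction at $\fq$. The trace of Frobenius is the finite hypergeometric sum $H_k(\alpha;\beta\,|\,\xi)\in K$ of Definition \ref{def:sum}.
\item If $v:=v_\fq(t_s(\xi))>0$ and $\fq\nmid\ell$, then the $\ell$-adic realizations of $\cH_\xi$ are at most tamely ramified at $\fq$. The image of inertia is topologically generated by a conjugate of $M_s^v$.
\item For all $\xi$ outside a thin subset of $L$, the Frobenius traces of $\cH_\xi$ generate $K$.
\end{enumerate}
\end{theorem}

The proof is completed at the end of Section \ref{sec:hyp}. Section \ref{sec:appl} treats $p$-adic hypergeometric sums and the real and rational cases, and gives a condition under which the exceptional set in 3.\ is finite. In Section \ref{sec:galois} we deduce irreducibility and large image statements, which partly answer a further question of \cite{GPR}. We make no claim about the primes dividing $N$.

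\section{Descent of motives with finite symmetry}\label{sec:descent}

In this section, $N\geq2$ and the subgroup $\Delta\subset(\Z/N\Z)^\times$ are arbitrary. Number fields are subfields of $\Qb\subset\C$. We put $F=\Q(\mu_N)$, $K=F^\Delta$ and
\[
S:=\Spec\cO_K\Big[\frac1N,\,z,\,\frac1{z(1-z)}\Big].
\]
The letter $\lambda$ denotes an embedding $\Qb\to\Qb_\ell$, through which algebraic numbers are viewed in $\Qb_\ell$. Frobenius means geometric Frobenius.

\subsection{Projectors from finite group schemes}

Let $f\colon X\to S$ be smooth and projective, with an action of a finite \'etale $S$-group scheme $G$. Denote by $K[G]$ the convolution algebra of locally constant functions $G\to K$. For a geometric point $\bar s$, it is the algebra of $\pi_1(S,\bar s)$-invariants in the group algebra $K[G(\bar s)]$.

Each connected component $C$ of $G$ defines a finite correspondence $C\times_SX\to X\times_SX$, the graph of the action. This gives a ring homomorphism from $K[G]$ to the finite correspondences of $X/S$ with coefficients in $K$, as one checks on a finite \'etale cover that splits $G$. An element $g$ acts on cohomology by $g_*=(g^{-1})^*$.

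For an idempotent $e\in K[G]$ and $r\in\Z$, we call $(X,e,r)$ a \emph{motive over $S$}. Its fibre at any field-valued point of $S$ is a Chow motive with coefficients in $K$. Its realizations are the local systems $eR^if_*K(r)$ on $\C\setminus\{0,1\}$ and the lisse sheaves $eR^if_*\Qb_\ell(r)$ on $S[1/\ell]$.

\subsection{Galois descent for isotypic components}\label{sec:iso}

Let $P$ be a split torus with an action of $\Delta$, and let $\mu=P[N]$. Suppose that $\chi\colon\mu\to\mu_N$ is a surjective homomorphism with
\begin{equation}\label{eq:equiv}
\chi(h\cdot\eta)=\chi(\eta)^h\qquad(h\in\Delta,\ \eta\in\mu).
\end{equation}
Put $G=\mu\rtimes\Delta$. At a geometric point $\bar s$ of $S$, extend the structure map $\cO_K\to k(\bar s)$ to $\cO_F$. This identifies $\mu_N(\bar s)$ with $\mu_N(F)$, so that $\chi$ becomes an $F$-valued character. For a character $\theta$ of $\mu(\bar s)$, write $e_\theta=|\mu|^{-1}\sum_\eta\theta(\eta)^{-1}\eta$. We define
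\begin{equation}\label{eq:e}
e:=\frac1{|\mu||\Delta|}\sum_{\eta\in\mu(\bar s)}\ \sum_{h\in\Delta}\Tr_{F/K}\big(\chi(\eta)^{-1}\big)\,\eta h .
\end{equation}

\begin{lemma}\label{lem:e}
The element $e$ is an idempotent of $K[G]$. If $\varepsilon=|\Delta|^{-1}\sum_hh$, $a=e_\chi\varepsilon$ and $b=|\Delta|\,\varepsilon e_\chi$, then $ab=e_\chi$ and $ba=e$. Hence $a$ induces an isomorphism $eV\cong e_\chi V$ for every $F[G(\bar s)]$-module $V$.
\end{lemma}
\begin{proof}
Two extensions of the structure map differ by an element of $\Gal(F/K)$. The coefficients in \eqref{eq:e} therefore do not depend on the extension. In particular they are invariant under $\pi_1(S,\bar s)$, and $e\in K[G]$.

By \eqref{eq:equiv} we have $he_\chi h^{-1}=e_{\chi^{h^{-1}}}$. The characters $\chi^h$ are distinct, because $\chi$ has order $N$. So $e_\chi he_\chi=0$ for $h\neq1$, which gives $ab=e_\chi$. Moreover $e=(\sum_he_{\chi^h})\varepsilon$, where the two factors commute, and $\varepsilon e_{\chi^h}\varepsilon=\varepsilon e_\chi\varepsilon$ for all $h$. This gives $ba=e$, and then $e^2=be_\chi a=e$.
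\end{proof}

Let $k$ be a finite field with $q$ elements and with a map $\cO_K[1/N]\to k$. The class of $q$ modulo $N$ is a power of a Frobenius element of $F/K$, so it lies in $\Delta$. We choose a place $\fP$ of $\Qb$ and an $\cO_K$-embedding of $k$ into its residue field $\bar k$. The identification of $\mu_N(\bar k)$ with $\mu_N(F)$ is then given by the Teichm\"uller lift $[\,\cdot\,]\colon\bar k^\times\to\Qb^\times$.

\begin{proposition}\label{prop:trace}
Let $Y$ be a quasi-projective $k$-variety with an action of $G$ such that $\mu$ acts freely, and put $Z=Y/\mu$. Let $h\in\Delta$ be the class of $q$, let $\Fr$ be the Frobenius endomorphism, and put $\Phi=h^{-1}\circ\Fr$. For $x\in Z(\bar k)^\Phi$, choose $u\in Y(\bar k)$ above $x$ and write $\Phi u=\eta_xu$ with $\eta_x\in\mu(\bar k)$. Then $\chi(\eta_x)$ depends only on $x$, and
\[
\sum_i(-1)^i\Tr\big(\Fr^*\mid eH^i_c(Y_{\bar k},\Qb_\ell)\big)=\sum_{x\in Z(\bar k)^\Phi}\chi(\eta_x)^{-1}.
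\]
\end{proposition}
\begin{proof}
We have $\Phi\circ\eta=\Phi(\eta)\circ\Phi$ with $\Phi(\eta)=h^{-1}\cdot\eta^q$, and $\chi(\Phi(\eta))=\chi(\eta)$ by \eqref{eq:equiv}. Replacing $u$ by $\eta u$ multiplies $\eta_x$ by $\Phi(\eta)\eta^{-1}$, whence the first claim.

It also follows that $\Phi^*$ commutes with $e_\chi$. It commutes with $\varepsilon$ as well, hence with $a$. On the image of $e$ the group $\Delta$ acts trivially, so there $\Fr^*=\Phi^*$. By Lemma \ref{lem:e}, the left hand side is thus the alternating trace of
\[
\Phi^*e_\chi=\frac1{|\mu|}\sum_\eta\chi(\eta)^{-1}(\eta^{-1}\circ\Phi)^*.
\]
Each $\eta^{-1}\circ\Phi$ is the Frobenius endomorphism of a twisted $k$-form of $Y$. By the Lefschetz formula, its alternating trace is the number of points $u$ with $\Phi u=\eta u$. Since exactly $|\mu|$ points lie above each $x$, the formula follows.
\end{proof}

\subsection{Local monodromy in mixed characteristic}

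The next lemma is a standard consequence of Abhyankar's lemma. Let $\fP$ be a place of $\Qb$ of residue characteristic $p\nmid N\ell$. Put $\Z'(1)=\varprojlim_{p\nmid r}\mu_r$, and let $\zeta$ be its generator $(e^{2\pi i/r})_r$, reduced modulo $\fP$.

\begin{lemma}\label{lem:abh}
Let $\cV$ be a lisse $\Qb_\ell$-sheaf on $S[1/\ell]$ and let $s\in\{0,1,\infty\}$. There is a continuous representation $\vartheta_s$ of $\Z'(1)$ with the following properties, each up to conjugation.
\begin{enumerate}
\item The monodromy of $\cV$ along a small positive loop around $s$ in $\mathbb P^1(\C)$ is $\vartheta_s(\zeta)$.
\item On the fibre of $S$ over the residue field of $\fP$, inertia at $s$ acts by $\vartheta_s$ composed with the tame character.
\item Let $L\supset K$ be a number field, $\fq$ its prime below $\fP$, and $\xi\in L\setminus\{0,1\}$ with $v=v_\fq(t_s(\xi))>0$. Then inertia at $\fq$ acts on $\cV_\xi$ by $\vartheta_s$ composed with the $v$-th power of the tame character.
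\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\subset\Qb$ be the strict henselization of $\cO_K$ at $\fP$, and put $t=t_s$. The ring $W[[t]]$ is regular and strictly henselian. Its divisor $t=0$ has generic characteristic zero, so every finite \'etale cover of $B=W[[t]][1/t]$ is tame along it. By \cite[XIII, 5.2 and 5.3]{SGA1}, the action on the roots of $t$ identifies $\pi_1(\Spec B)$ with $\Z'(1)$. Let $\vartheta_s$ be the representation given by the pull-back of $\cV$.

Map $B$ to $\C((t))$, to $\overline{\mathbb F}_p((t))$, and by $t\mapsto t_s(\xi)$ to the completed maximal unramified extension of $L_\fq$. The three assertions follow by looking at the action on the roots of $t$ in each case.
\end{proof}

\section{Hypergeometric motives and pencils on Fermat hypersurfaces}\label{sec:hyp}

From now on $\alpha,\beta,N,\Delta,K$ are as in the introduction. Let $m$ be the number of non-zero entries among the $2n$ parameters. At most one of $\alpha$ and $\beta$ contains $0$, so $m\geq n$. We put
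\[
d:=2n+m-3,\qquad w:=d-2(m-1)=2n-m-1 .
\]
Choose rational representatives of the parameters. Then $\V(\alpha;\beta)$ is the local system of solutions of
\[
\prod_{j}(z\partial_z+\beta_j-1)-z\prod_i(z\partial_z+\alpha_i).
\]
We will recognize it by Levelt's theorem.

\begin{proposition}[{\cite[\S3, in particular Theorem 3.5]{BH}}]\label{prop:levelt}
Up to isomorphism, $\V(\alpha;\beta)$ is the only local system of rank $n$ on $\C\setminus\{0,1\}$ such that $M_\infty$ has eigenvalues $e^{2\pi i\alpha_j}$, $M_0$ has eigenvalues $e^{-2\pi i\beta_j}$, and $M_1$ is a pseudo-reflection, that is, $M_1-1$ has rank one. Both $M_0$ and $M_\infty$ have one Jordan block for each eigenvalue.
\end{proposition}

Next we define the finite sums. Let $k$, $q$ and $\fP$ be as in Section \ref{sec:iso}. Let $k_r\subset\bar k$ be the extension of $k$ of degree $r$, and $\psi$ a non-trivial additive character of $k$. For $\gamma\in\Q/\Z$ of order prime to $q$, let $r$ be the length of its orbit under multiplication by $q$, and put
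\[
\chi_\gamma(x)=[x]^{-(q^r-1)\gamma}\quad(x\in k_r^\times),\qquad
g(\gamma)=-\sum_{x\in k_r^\times}\chi_\gamma(x)\,\psi(\Tr_{k_r/k}x).
\]
Then $g(q\gamma)=g(\gamma)$ and $g(0)=1$, and $|g(\gamma)|^2=q^r$ for $\gamma\neq0$. A $q$-stable multiset is a union of orbits, and we define $g$ on it as the product with one factor for each of these orbits. If $(q-1)\delta=0$, then $\gamma$ and $\gamma+\delta$ have orbits of equal length, and $\chi_{\gamma+\delta}=\chi_\gamma\cdot(\chi_\delta\circ\mathrm N_{k_r/k})$.

\begin{definition}[{cf.\ \cite{Be}}]\label{def:sum}
For $\xi\in k^\times$, the finite hypergeometric sum is
\[
H_k(\alpha;\beta\,|\,\xi):=\frac1{1-q}\sum_{\delta\in\frac1{q-1}\Z/\Z}
\frac{g(\alpha+\delta)\,g(-\beta-\delta)}{g(\alpha)\,g(-\beta)}\;\chi_\delta\big((-1)^n\xi\big).
\]
\end{definition}

For $q\equiv1\bmod N$ this is the sum used in \cite{BCM,GPR}, formed with the inverse of the Teichm\"uller character. Using the Teichm\"uller character itself replaces $(\alpha;\beta)$ by $(-\alpha;-\beta)$.

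We now construct the family. Let $I_\alpha$ be the set of pairs $(a,j)$, where $a$ is a value of $\alpha$ and $j$ runs from $1$ to the multiplicity of $a$. The group $\Delta$ acts through the first entry. Define $I_\beta$ in the same way, and put $I_0=I_\alpha\sqcup I_\beta$. For $i=(a,j)$, set $\gamma_i=a$ if $i\in I_\alpha$ and $\gamma_i=-a$ if $i\in I_\beta$. Let $I'$ be a second copy of the $\Delta$-set $\{i\in I_0:\gamma_i\neq0\}$, and set $\gamma_{i'}=-\gamma_i$ for the copy $i'$ of $i$. These extra indices will produce the denominator in Definition \ref{def:sum}. For $I=I_0\sqcup I'$ we have
\[
|I|=2n+m,\qquad\gamma_{hi}=h\gamma_i,\qquad\sum_{i\in I}\gamma_i=0 .
\]

Let $P=\Gm^I/\Gm$, with $\Delta$ acting by $(h\cdot u)_{hi}=u_i$. The formula $\chi(\eta)=\prod_i\eta_i^{N\gamma_i}$ defines a surjective homomorphism $\mu=P[N]\to\mu_N$ which satisfies \eqref{eq:equiv}. So we have the group $G$ and the idempotent $e$ of Section \ref{sec:iso}. Consider the $\Delta$-invariant expressions
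\[
\Lambda(x)=\sum_{i\in I_0}x_i-\sum_{i\in I'}x_i,\qquad
\tau(x)=\prod_{j\in I_\beta}x_j\Big/\prod_{i\in I_\alpha}x_i=:\prod_{i\in I}x_i^{c_i},
\]
and the affine family
\[
Y:=\{(u,z)\in P\times S:\ \Lambda(u^N)=0,\ \ \tau(u)^N=(-1)^nz\}.
\]

To compactify $Y$ we use the usual toric method for non-degenerate hypersurfaces (see e.g.\ \cite{DeLo}). The character $\tau$ of $P$ is primitive, so $T=\ker\tau$ is a torus and $P\cong T\times\Gm$. The cocharacter lattice of $T$ is
\[
X_*(T)=\Big\{\nu\in\Z^I:\sum_ic_i\nu_i=0\Big\}\Big/\Z(1,\ldots,1).
\]
Apply a functorial resolution of singularities to the closure of $T_\C$ in the projective space with coordinates $u_i$. The action of $T_\C\rtimes\Delta$ lifts (\cite[3.9.1 and 3.36]{Ko}), so the result is a smooth projective toric variety. Its fan $\Sigma$ is $\Delta$-stable. As the variety maps to projective space, the set
\[
J(\sigma)=\{j\in I:\nu_j=\min_i\nu_i\}
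\]
is the same for all $\nu$ in the relative interior of a cone $\sigma\in\Sigma$.

View $\Sigma$ as a fan for the larger torus $P$, and let $\overline P$ be the associated toric scheme over $\Z$. It is the product of a smooth projective scheme with $\Gm$, the second projection being $\tau$. It still maps to projective space. The equation $\tau^N=(-1)^nz$ therefore defines a subscheme $Q\subset\overline P\times S$ which is smooth and projective over $S$, of relative dimension $d+1$.

\begin{definition}
Let $X\subset Q$ be the inverse image of the Fermat hypersurface $\Lambda(u^N)=0$, and let $f\colon X\to S$ be the projection.
\end{definition}

The group $G$ acts on $X$ over $S$, and $Y$ is the part of $X$ in the open orbit.

\begin{lemma}\label{lem:smooth}
The morphism $f$ is smooth and projective of relative dimension $d$.
\end{lemma}
\begin{proof}
Let $\bar s$ be a geometric point of $S$. For $\sigma\in\Sigma$, let $Q_\sigma$ be the intersection of $Q_{\bar s}$ with the corresponding orbit. It is the quotient of the open stratum $Q_0$ by a subtorus of $T$, and hence smooth. By the Jacobian criterion, it suffices to show that a local equation of $X$, restricted to $Q_\sigma$, has non-zero differential at each of its zeros.

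Put $J=J(\sigma)$ and fix $i\in J$. On $Q_\sigma$, the function $u_j/u_i$ vanishes for $j\notin J$. The restricted equation is thus
\begin{equation}\label{eq:face}
\sum_{j\in J}\pm(u_j/u_i)^N=0,
\end{equation}
with the signs of $\Lambda$. We may test its differential after pulling back to $Q_0$. Suppose that it vanishes at a solution. Then the non-zero form $\sum_{j\in J}\pm u_j^N\,d\log u_j$ is a multiple of $\sum_jc_j\,d\log u_j$. Since $c_j=\pm1$ on $I_0$ and $c_j=0$ on $I'$, this forces $J=I_0$ and $u_j^N=\kappa c_j$ on $I_0$, for some $\kappa\neq0$. But then $\tau(u)^N=(-1)^n$, that is, $z=1$. This does not occur on $S$.
\end{proof}

\begin{lemma}\label{lem:boundary}
For every geometric point $\bar s$ of $S[1/\ell]$, the map $eH^i_c(Y_{\bar s},\Qb_\ell)\to eH^i(X_{\bar s},\Qb_\ell)$ is an isomorphism. Both sides vanish for $i\neq d$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:e}, it is enough to prove this with $e_\theta$ in place of $e$, for $\theta=\chi^{\pm1}$.

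Let $\sigma\neq0$ and $J=J(\sigma)$. Represent an interior point of $\sigma$ by a vector with minimum $0$. This vector is non-zero, it is positive exactly on $I\setminus J$, and it is orthogonal to $(c_i)$. Hence $I\setminus J$ contains either an index $i\in I'$, or two indices $i\in I_\alpha$ and $j\in I_\beta$. Let $\nu\in X_*(T)$ be the indicator vector of $\{i\}$ in the first case, and of $\{i,j\}$ in the second. In both cases
\[
\sum_{l\in I}\nu_l\gamma_l\neq0\quad\text{in }\Q/\Z,
\]
by the definition of $I'$ and by the disjointness of $\alpha$ and $\beta$, respectively. So $\theta$ is non-trivial on $\nu(\mu_N)\subset\mu$.

On the other hand, $\nu$ vanishes on $J$. The connected group $\nu(\Gm)$ therefore preserves \eqref{eq:face} and acts on $X_{\bar s}\cap Q_\sigma$. A connected group acts trivially on cohomology with compact support (\cite[6.5]{DL}). It follows that $e_\theta H^*_c(X_{\bar s}\cap Q_\sigma)=0$. Excision over the boundary strata gives the isomorphism.

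Since $Y_{\bar s}$ is smooth and affine of dimension $d$, we get $e_\theta H^i(X_{\bar s})=0$ for $i<d$. Poincar\'e duality pairs $e_\theta H^i(X_{\bar s})$ with $e_{\theta^{-1}}H^{2d-i}(X_{\bar s})$, which gives the vanishing for $i>d$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $k$ be a finite field over $\cO_K[1/N\ell]$ and let $\xi\in k\setminus\{0,1\}$. Then
\[
\Tr\big(\Fr^*\mid eH^d(X_{\xi,\bar k},\Qb_\ell)\big)=q^{m-1}H_k(\alpha;\beta\,|\,\xi).
\]
\end{proposition}
\begin{proof}
The map $u\mapsto x=u^N$ identifies $Z=Y_\xi/\mu$ with $\{x\in P:\Lambda(x)=0,\ \tau(x)=(-1)^n\xi\}$. By Proposition \ref{prop:trace} and Lemma \ref{lem:boundary}, the trace equals $(-1)^dR$, where $R=\sum_{x\in Z(\bar k)^\Phi}\chi(\eta_x)^{-1}$.

We first make $R$ explicit. With $h$ the class of $q$, we have $(\Phi x)_i=x_{hi}^q$. Choose a representative $i$ in each orbit of $h$ on $I$. The length $r_i$ of this orbit is the length of the orbit of $\gamma_i$. Projection to the representatives gives
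\[
A:=(\bar k^I)^\Phi\cong\prod_ik_{r_i},
\]
and $P(\bar k)^\Phi=A^\times/k^\times$ by Hilbert's Theorem 90. The sum and the product of the coordinates in an orbit are the trace and the norm of $x_i$.

Given $x\in A^\times$, choose an $N$-th root $u_i$ of $x_i$ for each representative, and put $u_{h^{-j}i}=u_i^{q^j}$ for $0\leq j<r_i$. Then $u^N=x$. The coordinate of $\Phi(u)/u$ at a representative $i$ is $u_i^{q^{r_i}-1}$, and all other coordinates are $1$. Hence
\[
\chi(\Phi(u)/u)^{-1}=\prod_i\chi_{\gamma_i}(x_i)=:\chi_A(x).
\]
The character $\chi_A$ is trivial on $k^\times$, because $\sum_{i\in I}\gamma_i=0$. So $R$ is the sum of $\chi_A$ over $Z(\bar k)^\Phi$.

We compute in two ways the sum
\[
E=\sum_{x\in A^\times,\ \tau(x)=(-1)^n\xi}\chi_A(x)\,\psi(\Lambda(x)).
\]
The sum of $\psi(\Lambda(x))$ over a coset of $k^\times$ is $q-1$ if $\Lambda$ vanishes on it, and $-1$ otherwise. The sum of $\chi_A$ alone over the range of $E$ is zero, since the variables in $I'$ are unconstrained and carry non-trivial characters. Therefore $E=qR$.

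On the other hand, $E$ is a product. Let $o$ and $o'$ be the numbers of orbits of $h$ in $I_0$ and in $I'$. The orbit of $i'\in I'$ contributes the factor $-\overline{g(\gamma_i)}=-q^{r_i}/g(\gamma_i)$. As $g(0)=1$, these factors multiply to
\[
\frac{(-1)^{o'}q^m}{g(\alpha)\,g(-\beta)} .
\]
For the variables in $I_0$, we detect the condition on $\tau$ by $\frac1{q-1}\sum_\delta\chi_\delta\big((-1)^n\xi/\tau(x)\big)$. They contribute
\begin{equation}\label{eq:I0}
\frac{(-1)^o}{q-1}\sum_\delta g(\alpha+\delta)\,g(-\beta-\delta)\,\chi_\delta\big((-1)^n\xi\big).
\end{equation}
Each index with $\gamma_i=0$ is fixed by $h$, so $o-o'=2n-m$. We obtain $E=(-1)^{m+1}q^mH_k(\alpha;\beta\,|\,\xi)$. Since $d\equiv m+1\bmod2$, the proposition follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theo:main}
The motive $\cH(\alpha;\beta):=(X,e,m-1)$ over $S$ has the following properties.
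\begin{enumerate}
\item Its realizations come from $R^df_*$ alone and are pure of weight $w$. The Betti realization is a local system of $K$-vector spaces with complexification $\V(\alpha;\beta)$.
\item For every finite field $k$ over $\cO_K[1/N]$ and every $\xi\in k\setminus\{0,1\}$, the number $H_k(\alpha;\beta\,|\,\xi)$ lies in $K$ and is independent of the choices made to define it. It is the trace of Frobenius at $\xi$ for every $\lambda$ with $\ell\nmid q$.
\item In the situation of Lemma \ref{lem:abh}(3), inertia at $\fq$ acts on the $\lambda$-adic realization of $\cH_\xi$ through its tame quotient. An element with tame character $\zeta$ acts as a conjugate of $M_s^v$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence of 1.\ follows from Lemmas \ref{lem:smooth} and \ref{lem:boundary} and the Weil conjectures. The trace formula in 2.\ is Proposition \ref{prop:count}. By \eqref{eq:e} and the Lefschetz formula, the alternating trace of $\Fr^*e$ is a $K$-linear combination of numbers of fixed points, and this combination involves none of the choices. This proves 2.

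To identify the Betti realization, let $\cV$ be the $\lambda$-adic one, and choose a place $\fP$ above a prime $p\equiv1\bmod N$ with $p\neq\ell$. For $k\supset\mathbb F_p$ all orbits have length one. Formula \eqref{eq:I0}, after a change of sign of the variables in $I_\beta$, then reads
\[
H_k(\alpha;\beta\,|\,\xi)=-C_k\sum_{\prod x_i=t\prod y_j}\psi\Big(\sum_i x_i-\sum_j y_j\Big)\prod_i\chi_{\alpha_i}(x_i)\prod_j\chi_{\beta_j}(y_j)^{-1},
\]
where $t=1/\xi$ and $C_k=\prod_j\chi_{\beta_j}(-1)\big/\big(g(\alpha)g(-\beta)\big)$. Choose the characters $\psi$ compatibly with traces. Then $C_k=C_{\mathbb F_p}^{[k:\mathbb F_p]}$ by the Hasse--Davenport relation.

By \cite[\S8.2 and Theorem 8.4.2]{Ka90}, the right hand side divided by $C_k$ is the trace function of a geometrically irreducible tame lisse sheaf of rank $n$ on the $t$-line minus $\{0,1\}$. Its local monodromy at $t=1$ is a pseudo-reflection. Its semisimplified local monodromy is that of the sum of the Kummer sheaves $\mathcal L_{\chi_{\alpha_i}(t)}$ at $t=0$, and of the $\mathcal L_{\chi_{\beta_j}(t)}$ at $t=\infty$. By Chebotarev's theorem, the restriction of $\cV$ to the fibre over $\mathbb F_p$ is a constant twist of this sheaf.

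The sheaf $\mathcal L_{\chi_\gamma(t)}$ corresponds to the character $\sigma\mapsto[\sigma(t^\gamma)/t^\gamma]$, because geometric Frobenius at $x\in k^\times$ multiplies $x^{1/N}$ by $x^{-(q-1)/N}$. In the notation of Lemma \ref{lem:abh}, it follows that $\vartheta_\infty(\zeta)$ has eigenvalues $e^{2\pi i\alpha_j}$, that $\vartheta_0(\zeta)$ has eigenvalues $e^{-2\pi i\beta_j}$, and that $\vartheta_1(\zeta)$ is a pseudo-reflection. Lemma \ref{lem:abh}(1) and the comparison theorem transfer this to the Betti realization. Proposition \ref{prop:levelt} now gives 1., and 3.\ follows from Lemma \ref{lem:abh}(3).
\end{proof}

For a number field $L\supset K$ and $\xi\in L\setminus\{0,1\}$, let $E_\xi\subset K$ be the field generated by the Frobenius traces of $\cH_\xi$ at the primes of $L$ where $N$, $\xi$ and $\xi-1$ are units.

\begin{proposition}\label{prop:coeff}
We have $E_\xi=K$ for all $\xi$ outside a thin subset of $L$. This equality also holds whenever there are primes $\fq_0,\fq_\infty\nmid N$ of $L$ such that $v_{\fq_0}(\xi)>0>v_{\fq_\infty}(\xi)$ and both valuations are prime to $N$.
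\end{proposition}
\begin{proof}
Fix $\ell$ and consider the realization with coefficients in $K\otimes\Q_\ell$, which is free of rank $n$. Let $\Pi$ be the image of $\pi_1(S_L)$ in its automorphism group, and $\Pi_\xi\subset\Pi$ the image of $\Gal(\Qb/L)$ at $\xi$. By Chebotarev's theorem, all elements of $\Pi_\xi$ have trace in $E_\xi\otimes\Q_\ell$. Note that $K\cap(E_\xi\otimes\Q_\ell)=E_\xi$.

If $v$ and $v'$ are prime to $N$, the traces of the powers of $M_0^v$ and $M_\infty^{v'}$ generate $K$. Indeed, an element of $(\Z/N\Z)^\times$ fixes them all if and only if it stabilizes $\beta$ and $\alpha$. So $E_\xi=K$ as soon as these traces occur in $\Pi_\xi$.

Under the second hypothesis they occur by Theorem \ref{theo:main}(3), if we choose $\ell$ prime to $\fq_0\fq_\infty$. They also occur when $\Pi_\xi=\Pi$. This holds outside a thin set, by Hilbert's irreducibility theorem for $\ell$-adic Lie extensions (\cite[\S10.6]{Se97}).
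\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:intro}]
Take the generic fibre of the motive in Theorem \ref{theo:main}. Under the hypothesis of 1., the point $\xi$ extends to a point of $S$ over the local ring at $\fq$. This gives a smooth projective model to which the projector extends. Assertions 1.--3.\ now follow from Theorem \ref{theo:main} and Proposition \ref{prop:coeff}.

It remains to see that $K$ is minimal. Any field of coefficients contains the traces of the powers of $M_0$ and $M_\infty$, and hence contains $K$. Suppose that a motive with geometric monodromy $\V(\alpha;\beta)$ is defined over $K'(z)$, for a number field $K'$. An element of $\Gal(\Qb/K')$ acts on the geometric inertia groups at $0$ and $\infty$ through its cyclotomic character $a$. The eigenvalues of $M_0$ and of $M_\infty$ are therefore permuted by the $a$-th power map. So $a\bmod N$ lies in $\Delta$, and $K\subset K'$.
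\end{proof}

\section{Applications}\label{sec:appl}

In practice, hypergeometric Euler factors are computed with Morita's $p$-adic gamma function (see \cite{RRV,GPR}). The resulting expression makes sense even when $q\not\equiv1\bmod N$. Our first application shows that it is a Frobenius trace for all finite fields over $\cO_K[1/2N]$. Its algebraicity for $q=p$ was studied in \cite{Be}.

\begin{corollary}\label{cor:padic}
Let $k$ be a field with $q=p^f$ elements over $\cO_K[1/2N]$, and let $\xi\in k\setminus\{0,1\}$. Write $\{x\}$ for the fractional part, and put $\Gamma_q(x)=\prod_{i=0}^{f-1}\Gamma_p(\{p^ix\})$ and $s(x)=\sum_{i=0}^{f-1}\{p^ix\}$. Then, in the completion at $\fP$,
\[
\frac1{1-q}\sum_\delta(-p)^{\kappa(\delta)}\prod_{j=1}^n
\frac{\Gamma_q(\alpha_j+\delta)\,\Gamma_q(-\beta_j-\delta)}{\Gamma_q(\alpha_j)\,\Gamma_q(-\beta_j)}\;\chi_\delta\big((-1)^n\xi\big)
\]
is the trace of Frobenius on $\cH_\xi$, where $\kappa(\delta)=\sum_j\big(s(\alpha_j+\delta)+s(-\beta_j-\delta)-s(\alpha_j)-s(-\beta_j)\big)\in\Z$. In particular it lies in $K$, and all its complex absolute values are at most $nq^{w/2}$.
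\end{corollary}
\begin{proof}
For suitable $\psi$ and $\pi^{p-1}=-p$, the Gross--Koblitz formula (\cite{GK}) says that $g(\gamma)=\pi^{(p-1)\sum s(\gamma')}\prod\Gamma_q(\gamma')$, where $\gamma'$ runs through the orbit of $\gamma$. The displayed expression is therefore $H_k(\alpha;\beta\,|\,\xi)$, and Theorem \ref{theo:main} applies.
\end{proof}

The next statement extends the descent to totally real fields in \cite{GPR} to all ranks.

\begin{corollary}
If $\alpha=-\alpha$ and $\beta=-\beta$, then $K$ is totally real, and the realizations of $\cH(\alpha;\beta)$ carry a perfect $(-1)^w$-symmetric pairing with values in $K(-w)$, defined over $S$. If $\prod_j(x-e^{2\pi i\alpha_j})$ and $\prod_j(x-e^{2\pi i\beta_j})$ lie in $\Z[x]$, then $\cH(\alpha;\beta)$ is a Chow motive over $\Q(z)$ with rational coefficients.
\end{corollary}
\begin{proof}
If $-1\in\Delta$, then $e=(\sum_he_{\chi^h})\varepsilon$ is invariant under inversion in $G$. It is thus self-adjoint for the Poincar\'e pairing on $R^df_*$, and $d\equiv w\bmod2$. In the second case $K=\Q$.
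\end{proof}

The exceptional set in Proposition \ref{prop:coeff} can be infinite. For $\alpha=(\frac18,\frac78)$ and $\beta=(\frac38,\frac58)$, the coefficient field drops at squares (\cite{GPR}). In this example, multiplication by $3$ has the same effect on the parameters as translation by $\frac12$. We show that for $n\geq3$ and large monodromy, such symmetries are the only possible cause.

\begin{theorem}\label{theo:finite}
Let $n\geq3$, and suppose that $\V(\alpha;\beta)$ stays irreducible on every connected finite cover. Suppose that there are no $a\in(\Z/N\Z)^\times\setminus\Delta$ and $c\in\Q/\Z$ with $a\alpha=\alpha+c$ and $a\beta=\beta+c$. Then for every $D$, we have $E_\xi=K$ for all but finitely many $\xi\in\Qb$ such that $L=K(\xi)$ has degree at most $D$ over $K$.
\end{theorem}
\begin{proof}
Let $\Pi_\xi\subset\Pi$ be as in the proof of Proposition \ref{prop:coeff}. The geometric monodromy has semisimple Lie algebra (\cite[4.2.9]{De71}). The theorem of Cadoret--Tamagawa (\cite[Theorem 1.1]{CT}) then says that $\Pi_\xi$ is open in $\Pi$ for all but finitely many $\xi$ of bounded degree.

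Suppose that $\Pi_\xi$ is open and $E_\xi\neq K$. Choose $a\notin\Delta$ acting trivially on $E_\xi$. It fixes the traces of $\Pi_\xi$, and hence the traces of a normal subgroup of finite index in $\pi_1(\C\setminus\{0,1\})$. On this subgroup, $\V(a\alpha;a\beta)$ and $\V(\alpha;\beta)$ are irreducible and isomorphic. So they differ by a local system of rank one. Both have a pseudo-reflection at $1$ and $n\geq3$, so the rank one system is unramified at $1$. Comparing eigenvalues at $0$ and $\infty$ gives $a\alpha=\alpha+c$ and $a\beta=\beta+c$ for some $c$, a contradiction.
\end{proof}

\section{Consequences for Galois representations}\label{sec:galois}

Fix a number field $L\supset K$ and $\xi\in L\setminus\{0,1\}$. Let $\rho_\lambda\colon\Gal(\Qb/L)\to\mathrm{GL}_n(\Qb_\ell)$ be the realization of $\cH_\xi$. In \cite{GPR} it is asked whether the action of inertia can be used to prove that such representations have large image. We first need purity at the tame primes, which follows from a standard comparison with equal characteristic.

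\begin{proposition}\label{prop:pure}
Let $\fq\nmid N$ be a prime of $L$. For $\fq\nmid\ell$, the Weil--Deligne representation of $\rho_\lambda$ at $\fq$ is pure of weight $w$, that is, the $j$-th graded piece of its monodromy filtration has weight $w+j$. Its Frobenius semisimplification is independent of $\lambda$.
\end{proposition}
\begin{proof}
If $\xi$ and $\xi-1$ are units at $\fq$, this follows from Theorem \ref{theo:main}. Otherwise write $t_s(\xi)=u\varpi^v$ with $v>0$, where $u$ is a unit and $\varpi$ a uniformizer of the valuation ring $\cO$ of $L_\fq$. Let $k$ be the residue field and $p$ its characteristic.

The substitution $t_s=uy^v$ defines a map $\Spec\cO[[y]][1/y]\to S[1/\ell]$. As in Lemma \ref{lem:abh}, the universal cover of the source is obtained by adjoining the roots of unity and the roots of $y$ of order prime to $p$. Setting $y=\varpi$ identifies its Galois group with the tame Galois group of $L_\fq$. Reduction modulo $\varpi$ identifies it with the tame Galois group of $k((y))$.

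Hence $\rho_\lambda$ at $\fq$ is the local representation at $y=0$ of a lisse sheaf on an open subset of $\mathbb A^1_k$. By Theorem \ref{theo:main}, this sheaf is pure of weight $w$ and its traces are independent of $\lambda$. Purity of the local representation is then \cite[1.8.4]{De80}. Its semisimplification is independent of $\lambda$ by \cite[9.8]{De73}. Finally, a pure Frobenius semisimple Weil--Deligne representation is determined by its semisimplification (\cite[Lemma 1.4]{TY}).
\end{proof}

Purity gives irreducibility by an argument like that of Taylor--Yoshida \cite{TY}. The second condition below concerns primes that do not split in $L(\mu_N)$, so it depends on the descent to $K$.

\begin{theorem}\label{theo:image}
Let $\fq\nmid N\ell$ be a prime of $L$ of norm $q$ with $v=v_\fq(\xi)>0$. Assume one of the following:
\begin{enumerate}
\item all $\beta_j$ are equal;
\item $v$ is prime to $N$, and the distinct values of $\beta$ form one orbit under multiplication by $q$.
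\end{enumerate}
Then $\rho_\lambda$ is irreducible.

In the first case, suppose also that $n\geq2$ and that there is a prime $\fq'\nmid N\ell$ with $v'=v_{\fq'}(\xi-1)>0$ and $M_1^{v'}\neq1$. Then the identity component of the Zariski closure of the image of $\rho_\lambda$ has derived group $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$.

The same statements hold with $\alpha$ in place of $\beta$ if $v=v_\fq(1/\xi)>0$.
\end{theorem}
\begin{proof}
A generator of tame inertia acts as $M_0^v$. In both cases it has one Jordan block for each distinct value of $\beta$, and these blocks have distinct eigenvalues. A subrepresentation $W$ is therefore the sum of its intersections with the blocks. In a block of size $b$, the intersection is the unique invariant subspace of some dimension $j$. By Proposition \ref{prop:pure}, it has weights $w-b+1,\,w-b+3,\ldots,\,w-b+2j-1$. So $\det W$ has weight
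\[
w\dim W-\sum_{\text{blocks}}j(b-j)
\]
at $\fq$.

The character $\det W$ is Hodge--Tate (\cite{Fa}), so it comes from an algebraic Hecke character (\cite[Chapter III]{Se68}). It therefore has the same weight at all primes not dividing $\ell$. At the good primes this weight is $w\dim W$. Hence $j\in\{0,b\}$ for every block. By assumption there is only one block, or Frobenius at $\fq$ permutes the blocks transitively. So $W$ is zero or the whole space.

In the first case the argument applies over every finite extension of $L$. The identity component thus acts irreducibly, and so does its derived group, which is semisimple. By Theorem \ref{theo:main}(3), this group is normalized by a conjugate of the pseudo-reflection $M_1^{v'}$. An irreducible semisimple Lie subalgebra of $\mathfrak{gl}_n$ that is normalized by a pseudo-reflection is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ or $\mathfrak{so}_n$ (\cite[Theorem 1.4]{Ka90}). The proof for $\alpha$ is the same, with $M_\infty$ in place of $M_0$.
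\end{proof}

For example, take $\alpha=(\frac17,\frac27,\frac47)$, $\beta=(0,0,0)$ and $\xi=3$. We get a motive of rank $3$ and weight $2$ over $\Q(\sqrt{-7})$, with coefficients in the same field. Here $M_1$ is a transvection, which cannot normalize $\mathrm{SO}_3$. Using primes above $3$ and $2$, we see that the Zariski closure of the image of $\rho_\lambda$ contains $\mathrm{SL}_3$ for all $\ell\geq5$.

\end{document}
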